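\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Ob}{\operatorname{Ob}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{convention}{Convention}

\numberwithin{equation}{section}

\begin{document}

\title[A short way to trisect a 4-dimensional book]{A short way to trisect a $4$-dimensional book}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kegel and Schm\"aschke constructed trisections and trisection diagrams of $4$-dimensional open books and of $3$-manifold bundles over $S^1$, with or without boundary. We give a short proof of their theorem. The three sectors are defined by a formula, and no generators of a mapping class group are needed. The monodromy enters the diagram only by acting on one of the three cut systems.
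\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Kegel and Schm\"aschke~\cite{KS24} that turns an open book on a $4$-manifold into a trisection. Let us first fix these two notions.

\subsection{Open books}
Let $M$ be a compact connected $3$-manifold whose boundary is divided into two possibly disconnected subsurfaces, $\partial M=B\cup_C P$. Let $\Phi$ be a diffeomorphism of $M$ that fixes $B$ pointwise. Gluing $B\times D^2$ to the mapping torus of $\Phi$ along $B\times S^1$ gives the \emph{open book} $\Ob(M,B\cup_C P,\Phi)$ with \emph{page} $M$, \emph{binding} $B$ and \emph{monodromy} $\Phi$. If $P=\emptyset$, it is closed and is denoted by $\Ob(M,\Phi)$. If $B=\emptyset$, the same construction gives a bundle over $S^1$.

\subsection{Trisections}
A \emph{$(g,k)$-trisection}~\cite{GK16} divides a closed $4$-manifold into three \emph{sectors} diffeomorphic to $\natural_k(S^1\times D^3)$. Any two sectors meet in a handlebody of genus $g$, and all three meet in the common boundary of these handlebodies. The relative version is recalled in Section~\ref{sec:trisections}.

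\subsection{Main result}
Let $g_\Phi(M)$ be the least genus of a Heegaard splitting $M=K\cup_F H$ such that $\Phi(K)=K$ after an isotopy of $\Phi$ relative to $B$. For a surface $S$, let $g(S)$ be the sum of the genera of its components. The number of components of a space $X$ is written $|X|$.

\begin{thm}[Kegel--Schm\"aschke]\label{thm:A}
Let $W$ be a compact smooth oriented $4$-manifold that is an open book with page $M$, or a bundle over $S^1$ with fibre $M$. Let $\Phi$ be the monodromy and put $h=g_\Phi(M)$.
\begin{enumerate}
\item If $W=\Ob(M,\Phi)$ is closed, then it has a trisection with
\[(g,k)=\big(3h-2g(\partial M)+2(|\partial M|-1),\,h\big).\]
\item If $W$ is a closed bundle, then it has a trisection with
\[(g,k)=(3h+1,\,h+1).\]
\item If $W=\Ob(M,B\cup_C P,\Phi)$ has boundary, then it has a relative trisection with
\[(g,k;p,b)=\big(3h-2g(B)+2(|B|-1),\,h;\,g(P),\,|\partial B|\big).\]
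\item If $W$ is a bundle and $\partial M=P\neq\emptyset$, then $W$ has a relative trisection with
\[(g,k;p,b)=\big(3h+1,\,h+1;\,g(P),\,0\big).\]
\end{enumerate}
In each case an algorithm produces a diagram of the trisection.
\end{thm}

The input of our algorithm is a Heegaard diagram $(F,\delta,\epsilon)$ with base disks $D\subset F$, together with the restriction $\phi=\Phi|_F$ of the monodromy, normalized along $D$ as in Section~\ref{sec:base}. From $(F,\delta,\epsilon,D)$ alone we draw a diagram $(\Sigma,\alpha,\beta,\gamma)$ for the trivial monodromy, on a surface $\Sigma$ containing $F\setminus D$. Extend $\phi$ to $\Sigma$ by the identity. In all four cases, the diagram of $W$ is then
\begin{equation}\label{eq:diagram}
\big(\Sigma,\ \phi(\alpha),\ \beta,\ \gamma\big).
\end{equation}

\subsection{Previous work}
The proof in~\cite{KS24} first shows that four kinds of elementary handle maps generate the mapping class group of a compression body. It then builds compressing disks by induction along a factorization of $\Phi$, and identifies the sectors by collapsing onto a $2$-complex. We use none of these steps. The one fact we need about $\Phi$ is that it can be made to fix an arc from each component of $B$ to $F$. This is a form of the known uniqueness of vertical arcs in a compression body, compare~\cite[Section~2]{Sc24}, and we prove it in Lemma~\ref{lem:base}.

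Formula~\eqref{eq:sectors} for the sectors is borrowed. Moussard~\cite[Section~3]{Mo25} uses it for surface bundles, generalizing work of Gay--Kirby~\cite{GK16} and Williams~\cite{Wi20}. Dissler~\cite[Section~3]{Di24} applies it with parallel tubes to spun $3$-manifolds, following Meier~\cite{Me18}. His construction is the closest to ours: in dimension four it is our construction for $\partial M=B=S^2$ and $\Phi=\id$. Our curves for open books with trivial monodromy are those of~\cite{Me18,KS24}. What we add is that the formula works for every monodromy, with the effect~\eqref{eq:diagram}, and that it also covers bundles over $S^1$.

Part~(2) is originally due to Koenig~\cite{Ko21}, and we connect the central surface by tubes as he does. For a preserved splitting he checks three different double intersections, and finds the diagram by destabilizing one of genus $4h+1$. Here one check suffices and the diagram is read off directly. Relative trisections of bundles with other parameters were constructed in~\cite{Di23}.

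\subsection{Outline and organization of the paper}
Three pages cut $W$ into three \emph{chapters} $M\times I$. In each chapter we drill out the $1$-handles of $K$, or all of $K$ if $B=\emptyset$, which leaves a copy of $H\times I$. The drilled part is given to the preceding chapter, where it is only a collar. The monodromy affects just one of the three double intersections, and changes it by a diffeomorphism.

Section~\ref{sec:background} contains the definitions and Lemma~\ref{lem:base}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:ex} gives two examples.

\begin{convention}
Manifolds are smooth and oriented, and diffeomorphisms preserve orientation. Corners are rounded where necessary. We write $\nu X$ for a small regular neighborhood of $X$. The index $j\in\{0,1,2\}$ is read modulo $3$ in subscripts and superscripts.
\end{convention}

\section{Background}\label{sec:background}

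\subsection{Open books}
The manifold $W$ depends only on the isotopy class of $\Phi$ relative to $B$. For any $\Psi$ in this class that is the identity near $B$, we can write
\begin{equation}\label{eq:model}
W=M\times[0,3]/\!\sim,
\end{equation}
where $(x,3)\sim(\Psi(x),0)$ for $x\in M$, and $(x,t)\sim(x,t')$ for $x\in B$. Subsets of $M\times[0,3]$ will stand for their images in $W$. For instance, $\partial W=P\times[0,3]$.

\subsection{Heegaard splittings}
A \emph{compression body over $P$} is a connected $3$-manifold $H$ obtained from $P\times[0,1]$ by attaching $1$-handles to $P\times\{1\}$. Its \emph{upper boundary} $\partial_+H$ is the surface that results from $P\times\{1\}$. We treat $\partial P\times[0,1]$ as a collar of the lower boundary $P\times\{0\}$. If $P=\emptyset$, we start from a ball, so that $H$ is a handlebody and $\partial_+H=\partial H$. The belt circles of the $1$-handles form a \emph{cut system}.

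We recognize compression bodies by cutting. Suppose that cutting $L$ along disjoint disks gives a compression body over $P$, with the scars in its upper boundary. Then $L$ is a compression body over $P$. The boundaries of the disks, together with any cut system of the cut manifold that misses the scars, form a cut system of $L$.

A (sutured) \emph{Heegaard splitting} $M=K\cup_F H$ consists of a compression body $K$ over $B$ and a compression body $H$ over $P$ that meet in their common upper boundary $F$. Cut systems $\delta$ of $H$ and $\epsilon$ of $K$ give a \emph{Heegaard diagram} $(F,\delta,\epsilon)$. By the Reidemeister--Singer theorem, a sufficiently stabilized splitting is isotopic to its image under $\Phi$, so $g_\Phi(M)$ is finite; see~\cite[Section~1]{Ko21} and~\cite[Section~3]{Di23}. From now on we fix any splitting with $\Phi(K)=K$ and denote its genus by $h$.

If $B\neq\emptyset$, let $n$ be the number of curves in $\epsilon$. Since $\chi(F)=\chi(B)-2n$ and $|\partial F|=|\partial B|$, we have
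\begin{equation}\label{eq:n}
n=h-g(B)+|B|-1.
\end{equation}

\subsection{Normalizing the monodromy}\label{sec:base}
If $B=\emptyset$, let $D$ consist of two disjoint disks in $F\setminus\epsilon$. As $F$ is connected, an isotopy preserving the splitting makes $\phi=\Phi|_F$ the identity on $D$. We then call $\Phi$ \emph{normalized}.

Now let $B\neq\emptyset$. Turning $K$ upside down, we write
\begin{equation}\label{eq:K}
K=T_0\cup\big(F\times[0,1]\big),
\end{equation}
where $F=F\times\{1\}$ and $T_0$ consists of $n$ two-handles attached along $\nu\epsilon\times\{0\}$. The components of $F\setminus\nu\epsilon$ correspond to those of $B$. Let $D$ consist of one disk in the interior of each of them.

\begin{lem}\label{lem:base}
After an isotopy that fixes $B$ and preserves the splitting, $\Phi$ is the identity on $D\times[0,1]$.
\end{lem}

In the proof, arcs are isotoped with their lower ends fixed and their upper ends free in the upper boundary. We use the following classical result of Waldhausen~\cite[Lemma~3.5]{Wa68}. If $S\neq S^2$ is a compact connected surface, then a diffeomorphism of $S\times[0,1]$ that is the identity on $S\times\{0\}\cup\partial S\times[0,1]$ is isotopic, relative to the boundary, to a level-preserving one. A level-preserving map $(x,t)\mapsto(f_t(x),t)$ with $f_0=\id$ is joined to the identity by the maps $(x,t)\mapsto(f_{st}(x),t)$. Since two product structures can always be isotoped to agree on the annuli $\partial S\times[0,1]$, we obtain:
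\begin{itemize}
\item[$(*)$] For two product structures $S\times[0,1]$ on a manifold, with the same bottom $S\neq S^2$ and the same top, the vertical arcs starting at a given point are isotopic.
\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
Let $v$ be the union of the core arcs of $D\times[0,1]$, and let $v_S$ be the one that starts on the component $S$ of $B$. It suffices to isotope $\Phi(v)$ to $v$ in $K$. Isotopy extension and the uniqueness of tubular neighborhoods then give the lemma. There is no framing obstruction, because any twisting can be pushed out through the free ends.

\emph{Components other than spheres.} Fill the sphere components of $B$ with balls to obtain $K^*\supset K$, and extend $\Phi$ by the identity. Let $G$ be the union of the co-core disks bounded by $\epsilon$. It cuts $K^*$ into balls and products $S\times[0,1]$ with $S\neq S^2$, so $K^*$ is irreducible. By an innermost circle argument, $\Phi$ is isotopic in $K^*$, relative to the lower boundary, to a map $f$ for which $G$ and $f(G)$ meet transversely and only in arcs.

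Fix $S\neq S^2$. Let $N$, $N'$ and $R$ be the pieces containing $S$ when $K^*$ is cut along $G$, along $f(G)$ and along $G\cup f(G)$. Then $N$ and $N'=f(N)$ are products $S\times[0,1]$, with vertical arcs $v_S$ and $f(v_S)$. Since there are no circles of intersection, $f(G)$ meets $N$ in disks with boundary in the top of $N$. The top is incompressible and $N$ is irreducible, so each of these disks cuts off a ball. Hence $R$ is also a product $S\times[0,1]$, and $N$ arises from $R$ by attaching balls, each along one disk in the top. By symmetry, $N'$ arises from $R$ in the same way.

The top of $R$ contains a non-empty open subset of $F$, because each region into which the arcs divide $G$ or $f(G)$ has an edge on $F$. Choose the product structure of $R$ so that the vertical arc $u$ starting at the lower end of $v_S$ ends in this subset. The balls can be absorbed away from $u$. So $u$ is vertical for some product structure on $N$, and also for some product structure on $N'$. By $(*)$, it is isotopic to $v_S$ in $N$ and to $f(v_S)$ in $N'$. In each of these isotopies the upper end can be kept off the scars of the cut, which are disjoint disks, so it stays in $F$.

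The pieces $N$ for different $S$ are disjoint, and so are the pieces $N'$. Thus the arcs $\Phi(v_S)$ with $S\neq S^2$ are simultaneously isotopic to the arcs $v_S$ in $K^*$. In general position this isotopy misses the centers of the added balls, so it can be pushed into $K$.

\emph{Spheres.} We may now assume that $\Phi(v_S)=v_S$ for all $S\neq S^2$. By~\eqref{eq:K}, the map $\pi_1(F)\to\pi_1(K)$ is onto. Hence $\Phi(v)$ is homotopic to $v$, with upper ends free in $F$, by a homotopy that moves only the arcs starting on spheres. A generic such homotopy is an isotopy except for finitely many crossing changes, each involving an arc that starts on a sphere. The light bulb trick realizes such a crossing change by an isotopy: pull the other strand down along this arc and pass it around the sphere, on which no other arc ends. For a self-crossing, pull the strand that is farther from the sphere.
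\end{proof}

By the uniqueness of collars we can arrange in addition that $\Phi$ is the identity near $B$, and that $\Phi=\phi\times\id$ near $F\times\{1\}$ in $F\times[0,1]$, where $\phi=\Phi|_F$. We then call $\Phi$ \emph{normalized}. As before, $\phi$ is the identity on $D$.

\subsection{Trisections}\label{sec:trisections}
We use the conventions of~\cite{KS24}. For a decomposition $W=W_0\cup W_1\cup W_2$, put $L_j=W_{j-1}\cap W_j$ and $\Sigma=W_0\cap W_1\cap W_2$. Let $P$ have genus $p$ and $b$ boundary components. The decomposition is a \emph{relative $(g,k;p,b)$-trisection} if
\begin{enumerate}[(i)]
\item each $W_j$ is the product of $[0,1]$ and a compression body over $P$ whose upper boundary has genus $k$, and $W_j\cap\partial W\cong P\times[0,1]$;
\item $\Sigma$ is a surface of genus $g$ with $b$ boundary components;
\item each $L_j$ is a compression body over $L_j\cap\partial W\cong P$ with $\partial_+L_j=\Sigma$.
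\end{enumerate}
The closure of $\partial W_j\setminus\partial W$ then has the sutured Heegaard splitting $L_j\cup_\Sigma L_{j+1}$, as also required in~\cite{KS24}. For $P=\emptyset$ the three conditions define a $(g,k)$-trisection, so we can treat the closed and the relative case together.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

Let $\Phi$ be normalized. We first describe a decomposition of $W$ that is common to all four cases. We then apply it to open books, and finally to bundles.

\subsection{Sectors}
Write $W$ as in~\eqref{eq:model}. Let $T_0,T_1,T_2\subset M$ be compact $3$-dimensional submanifolds that miss $P$. Put $H_j=\overline{M\setminus T_j}$, and assume that $A_j=T_j\cap H_j$ is a properly embedded surface. We call $T_j\cap B$ the \emph{feet} of $T_j$. The $j$-th chapter is the union of
\[X_j=H_j\times[j,j+1]\qquad\text{and}\qquad Y_j=T_j\times[j,j+1].\]
The piece $Y_{j-1}$ meets the page $M\times\{j\}$ in $T_j'\times\{j\}$, where
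\[T_0'=\Psi(T_2),\qquad T_1'=T_0,\qquad T_2'=T_1.\]
Put $E_j=\overline{M\setminus(T_j\cup T_j')}$ and
\begin{equation}\label{eq:sectors}
W_j=X_j\cup Y_{j+1}.
\end{equation}

\begin{lem}\label{lem:sectors}
Suppose that $T_j\cap T_j'=\emptyset$ for all $j$. Then:
\begin{enumerate}[(a)]
\item $W_j\cong H_j\times[0,1]$, $W_j\cap\partial W\cong P\times[0,1]$ and $L_j\cap\partial W=P\times\{j\}$.
\item $\Sigma$ is obtained from $B$ by removing all feet and attaching copies of $A_0$, $A_1$ and $A_2$.
\item $L_j$ is obtained from $E_j$ by attaching a copy of $T_{j+1}$ along its feet. The pieces of $\Sigma$ lie in $\partial L_j$ by the evident inclusions, except that $A_2$ is included in $\partial E_0$ by $\Psi$.
\end{enumerate}
\end{lem}

\begin{proof}
By hypothesis the $Y_j$ are pairwise disjoint, and
\begin{align*}
X_{j-1}\cap X_j&=E_j\times\{j\}, & X_j\cap Y_j&=A_j\times[j,j+1],\\
X_{j-1}\cap Y_j&=T_j\times\{j\}, & Y_j\cap X_{j+1}&=T_j\times\{j+1\}.
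\end{align*}
Collapsing the intervals over $B$ changes a product only at its corners. So $X_j\cong H_j\times[0,1]$, and $Y_{j+1}$ is a collar attached to a part of $\partial X_j$. As the $T_j$ miss $P$, this proves~(a). Expanding the intersections of the sets~\eqref{eq:sectors} gives
\begin{align*}
\Sigma&=(X_0\cap X_1\cap X_2)\cup\bigcup_j\,(X_j\cap Y_j\cap X_{j+1}),\\
L_j&=(X_{j-1}\cap X_j)\cup(X_j\cap Y_j)\cup(Y_{j+1}\cap X_{j+2}).
\end{align*}
The terms in the first line are $B$ without the feet, and the surfaces $A_j\times\{j+1\}$. The terms in the second line are $E_j$, a collar on $A_j\subset\partial E_j$ which we absorb into $E_j$, and a copy of $T_{j+1}$ in another page. Two pages meet only in $B$, and $A_2\times\{3\}=\Psi(A_2)\times\{0\}$. This proves~(b) and~(c).
\end{proof}

The surface $\Sigma$ has corners along the circles $\partial A_j$. Transverse to these circles, $\bigcup_jL_j$ is the cone on a theta graph in $S^2$, just as it is transverse to any other curve in $\Sigma$. So the corners of all pieces can be rounded at once.

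\subsection{Trisection surface}\label{sec:surface}
Let $B\neq\emptyset$. Take $\Psi=\Phi$, and take $T_0$ from~\eqref{eq:K}. Then $H_0=(F\times[0,1])\cup H$ is a copy of $H$. From now on we draw the Heegaard diagram on its upper boundary
\[F\times\{0\}=\overline{B\setminus T_0}\cup A_0.\]
Let $\Phi'$ be the diffeomorphism of $H_0$ that equals $\Phi$ on $H$ and $\phi\times\id$ on $F\times[0,1]$.

Choose disjoint arcs $\ell_1,\dots,\ell_n$ in $F$ with ends in the interior of $D$, such that $\ell_i$ crosses the annulus $\nu\epsilon_i$ once and misses the other components of $\nu\epsilon$. Three sides of the rectangle $\ell_i\times[0,1]$ form an arc
\[c_i=\big(\partial\ell_i\times[0,1]\big)\cup\big(\ell_i\times\{1\}\big)\]
with ends on $B$. Since $\Phi$ is normalized,
\begin{equation}\label{eq:agree}
\Phi=\Phi'\quad\text{near }c_1\cup\dots\cup c_n.
\end{equation}

The rectangle is a band between $c_i$ and the $i$-th handle of $T_0$. The union of the band and the handle therefore has a regular neighborhood $Z_i=D^2\times[-1,1]$ with $Z_i\cap\partial M=D^2\times\{\pm1\}\subset B$, in which both are products. More precisely, for $U\subset D^2$ let $\langle U\rangle$ be the union over all $i$ of the sets $U\times[-1,1]\subset Z_i$. Then $T_0=\langle d_0\rangle$ for a disk $d_0$, the arcs $c_i$ form $\langle w\rangle$ for a point $w$, and the rectangles form $\langle\mu\rangle$ for an arc $\mu$ from $w$ to $\partial d_0$.

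Choose two small disjoint disks $d_1,d_2$ close to $w$, and put $T_j=\langle d_j\rangle$. Then the feet of $T_1$ and $T_2$ lie in $D$, where $\Phi'$ is the identity, and $\Phi=\Phi'$ on $T_2$ by~\eqref{eq:agree}. So $\Phi(T_2)$ lies in $H_0$ and meets $\partial H_0$ only in the feet of $T_2$. In particular it misses $T_0$, and Lemma~\ref{lem:sectors} applies.

Each $T_j$ is isotopic to $T_0$, so $W_j\cong H\times[0,1]$. This is condition~(i) with $k=h$. The surface $\Sigma$ is $F$ with the $2n$ tubes $A_1\cup A_2$ added. It has $|\partial B|$ boundary components, and by~\eqref{eq:n} its genus is
\[h+2n=3h-2g(B)+2(|B|-1).\]
This is condition~(ii).

\subsection{Compression bodies}\label{sec:bodies}
We verify~(iii) and find the cut systems at the same time. Choose disjoint arcs $\mu_j$ in the interior of $D^2$ that join $\partial d_{j-1}$ to $\partial d_j$ and otherwise miss the three disks. Isotope $\delta$ so that it crosses each annulus $Z_i\cap\partial_+H_0$ in strands of the form
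\[\big(\kappa\times\{\pm1\}\big)\cup\big(\{e\}\times[-1,1]\big),\]
where $\kappa$ is an arc in $D^2$ from $\partial D^2$ to a point $e\in\partial d_0$. Let $\theta_j$ be the union of the following three families of curves on $\Sigma$:
\begin{itemize}
\item the belt circles $\partial d_{j+1}\times\{0\}$ of $T_{j+1}$;
\item the boundaries of the $n$ disks $\langle\mu_j\rangle$;
\item the curves $\delta^j$ obtained by rerouting $\delta$ over the tubes $A_j$. This means that in each $Z_i$ we replace the arcs $\kappa$ by disjoint arcs with the same initial points, which end on $\partial d_j\setminus\mu_j$ and otherwise miss $d_0\cup d_1\cup d_2\cup\mu_j$.
\end{itemize}

\emph{Trivial monodromy.} Suppose that $\Phi=\id$, so that $E_j$ is the exterior of $\langle d_{j-1}\cup d_j\rangle$. Cutting $L_j$ along the co-cores of $T_{j+1}$ gives $E_j$. Cutting further along $\langle\mu_j\rangle$ gives the exterior of $\langle d\rangle$, where $d$ is the disk $d_{j-1}\cup\nu\mu_j\cup d_j$. For each $i$ there is a diffeomorphism of $D^2$, fixed on $\partial D^2$, that takes $d_0$ to $d$ and the old arcs $\kappa$ to the new ones. Multiply these maps by the identity of $[-1,1]$ and extend by the identity outside the $Z_i$. The result is a diffeomorphism
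\[(H_0,\delta)\longrightarrow\big(\overline{M\setminus\langle d\rangle},\,\delta^j\big).\]
Hence $L_j$ is a compression body over $P$ with upper boundary $\Sigma$ and cut system $\theta_j$.

\emph{Arbitrary monodromy.} By Lemma~\ref{lem:sectors}(c), the pairs $(L_1,\Sigma)$ and $(L_2,\Sigma)$ do not depend on $\Phi$. In $L_0$, the piece $\overline{H_0\setminus T_2}$ is replaced by
\[E_0=\overline{H_0\setminus\Phi(T_2)}=\Phi'\big(\overline{H_0\setminus T_2}\big).\]
As $\Phi'$ fixes the feet of $T_1$, it extends by the identity over the attached copy of $T_1$. This gives a diffeomorphism from the old $L_0$ to the new one. On $F\setminus D$ it is $\phi$. On $A_2$ it is $\Phi$, which is the map that includes $A_2$ in the new $L_0$. So the induced diffeomorphism of $\Sigma$ is $\phi$, extended by the identity. Hence the new $L_0$ is a compression body over $P$ with cut system $\phi(\theta_0)$. This proves~(iii).

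\subsection{Trisection diagram}
The curves above can be drawn without reference to $M$. Indeed, $Z_i\cap\partial_+H_0$ is a regular neighborhood of $\epsilon_i\cup\ell_i$ in $F$, and the pair $(\epsilon_i,\ell_i)$ determines its coordinates up to isotopy and symmetry. The algorithm is therefore as follows.
\begin{enumerate}[1.]
\item Choose the arcs $\ell_i$, and add two tubes to $F$ between the ends of each $\ell_i$ to obtain $\Sigma$.
\item Draw $(\alpha,\beta,\gamma)=(\theta_0,\theta_1,\theta_2)$ as in Section~\ref{sec:bodies}.
\item Replace $\alpha$ by $\phi(\alpha)$.
\end{enumerate}
Parts~(1) and~(3) of Theorem~\ref{thm:A} are proved.

\subsection{Empty binding}
Let $B=\emptyset$. Write the handlebody $K$ as $Q\times[-1,0]$, where $Q$ is a disk with $h$ holes. Suppressing the annuli $\partial Q\times[-1,0]$, we view $F$ as the double of $Q$. For $U\subset Q$, let $U^+=U\times\{0\}$ and $U^-=U\times\{-1\}$ be its two copies in $F$. We choose these coordinates so that $\epsilon$ is the double of $h$ arcs cutting $Q$ into a disk, and so that $D=d^+\cup d^-$ for a disk $d$ in the interior of $Q$. We isotope $\delta$ to miss $D$ and to be transverse to $\partial Q$.

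\emph{Sectors.} Use a collar of $F$ in $H$ to extend $K$ to an embedded $Z=Q\times[-1,2]$. By isotopy extension there is a diffeomorphism $\sigma$ of $M$, isotopic to the identity, with $\sigma(x,t)=(x,t+2)$ on $K$. Put
\[\Psi=\Phi\circ\sigma^3,\qquad T_0=K,\qquad T_1=\sigma^{-1}(K),\qquad T_2=\sigma^{-2}(K).\]
Since $\Phi(K)=K$, the three pairs $(T_j,T_j')$ are the images of the disjoint pair $(K,\sigma(K))$ under $\Phi$, $\sigma^{-1}$ and $\sigma^{-2}$. So Lemma~\ref{lem:sectors} applies, and these three maps identify the $E_j$ with
\[E=\overline{M\setminus Z}\cup\big(Q\times[0,1]\big).\]
We get $W_j\cong H\times[0,1]$ and $L_j\cong E\sqcup K$. The triple intersection consists of three surfaces $F_j=\partial T_j$, which we identify with $F$ by $\id$, $\sigma$ and $\sigma^2$. In $L_j$, the boundary of $E$ contains $F_j$ and $F_{j-1}$, and the boundary of the component $K$ is $F_{j+1}$.

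\emph{Connecting the surface.} The solid tube $d\times[0,1]\subset E\subset L_j$ runs from $d^+\subset F_j$ to $d^-\subset F_{j-1}$. For $j=0$ this uses that $\phi$ fixes $d^+$. The three tubes are disjoint in $W$. We thicken the tube in $L_j$ to $D^3\times[0,1]\subset W_{j-1}\cup W_j$ and transfer it to $W_{j+1}$, as in the stabilization move of~\cite{GK16}. This adds a $1$-handle to $W_{j+1}$ and does not change the diffeomorphism types of the other two sectors. It drills the tube out of $L_j$, adds a $1$-handle to each of $L_{j-1}$ and $L_{j+1}$, and surgers $\Sigma$ along the tube.

After all three transfers, $W_j\cong\big(H\,\natural\,(S^1\times D^2)\big)\times[0,1]$. The new $\Sigma$ consists of the three surfaces $\overline{F_j\setminus D}$, with $\partial d^+\subset F_j$ glued to $\partial d^-\subset F_{j-1}$ by the identity of $\partial d$. It is closed of genus $3h+1$. This gives (i) with $k=h+1$, and (ii). The new $L_j$ consists of $E^\circ=\overline{E\setminus(d\times[0,1])}$ and $K$, joined by two $1$-handles.

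\emph{Compression bodies.} Choose a family $\mu$ of $h$ disjoint arcs in $\overline{Q\setminus d}$, with ends on $\partial d$, such that $Q$ is a regular neighborhood of $d\cup\mu$. Cutting $\overline{Q\setminus d}$ along $\mu$ leaves a collar $V$ of $\partial Q$, and every component of $V$ meets $\partial d$. So we can choose a family $\kappa$ of disjoint arcs in $V$ from the points of $\delta\cap\partial Q$ to $\partial d$. Let a subscript $j$ denote the copy of a set in $F_j$, and let $\theta_j$ consist of
\begin{itemize}
\item the copies of $\epsilon$ and of $\partial d^+$ in $F_{j+1}$;
\item the $h$ curves $\mu^+_j\cup\mu^-_{j-1}$;
\item the curves $\delta^j=(\delta\cap Q^-)_j\cup\kappa^+_j\cup\kappa^-_{j-1}\cup(\delta\cap Q^+)_{j-1}$.
\end{itemize}

Suppose first that $\Phi=\id$. Cutting $L_j$ along the disks bounded by the first family turns $K$ and the two $1$-handles into a ball attached along one disk, so it leaves $E^\circ$. The second family bounds the disks $\mu\times[0,1]$. Cutting along them leaves $\overline{M\setminus Z}\cup(V\times[0,1])$, which is $\overline{M\setminus Z}\cong H$ with a collar added. The disks of $H$ bounded by $\delta$ extend over this collar by the rectangles $\kappa\times[0,1]$, and their boundaries become $\delta^j$. Hence $L_j$ is a compression body over $P$ with cut system $\theta_j$.

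For arbitrary $\Phi$, the pairs $(L_1,\Sigma)$ and $(L_2,\Sigma)$ are unchanged. In $L_0$ the piece $E^\circ$ is replaced by $\Phi(E^\circ)$. The surface $F_2$ and the tube between $F_0$ and $F_2$ are now included in it through $\Phi$, while $F_0$ is included as before. As $\phi$ fixes $D$, the map $\Phi|_{E^\circ}$ extends by the identity to a diffeomorphism from the old $L_0$ to the new one. On $\Sigma$ it is $\phi$ on $F_0\setminus D$ and the identity elsewhere. This proves~(iii), and shows that~\eqref{eq:diagram} with $(\alpha,\beta,\gamma)=(\theta_0,\theta_1,\theta_2)$ is a diagram of the trisection. Parts~(2) and~(4) follow, and the proof of Theorem~\ref{thm:A} is complete.\qed

\begin{rem}
The algorithm of~\cite{KS24} starts from a word in elementary handle maps, which twist, invert, slide or exchange $1$-handles of $K$. Such a word also gives input for our algorithm. Each letter is a twist or half-twist along a co-core, or along a disk or annulus that is boundary parallel once the handles being moved are deleted. Isotope these surfaces so that the supports miss $D$, and miss $D\times[0,1]$ if $B\neq\emptyset$. Then $\phi$ is the corresponding product of Dehn twists and half-twists of $F$.
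\end{rem}

\section{Applications and Examples}\label{sec:ex}

\begin{ex}[Bundles over the $2$-sphere]
Let $S$ be $S^2$ or $D^2$, and let $M=S\times[0,1]$ and $B=S\times\{0,1\}$. Let $\Phi$ rotate $S\times\{t\}$ through $m$ full turns as $t$ runs through $[1/3,2/3]$, and let it be the identity elsewhere. Then $W$ is the $S$-bundle over $S^2$ with this loop of rotations as clutching function. Let $K$ consist of the two outer thirds of $M$, joined by a tube around a fixed point of the rotation. Then $h=0$, $n=1$ and $\delta=\emptyset$, and $\phi$ is the $m$-th power of a Dehn twist along $\epsilon$. So $\Sigma$ consists of two copies of $S$ joined by three tubes. Each $\theta_j$ consists of the belt circle of one tube and a curve running over the other two. By~\eqref{eq:diagram}, the diagram of $W$ arises by twisting the second curve of $\theta_0$ $m$ times around the tube $A_0$.
\end{ex}

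\begin{ex}[Spuns and twist spuns]
Let $\partial M=B=S^2$. For $\Phi=\id$ we obtain a $(3h,h)$-trisection diagram $(\Sigma,\alpha,\beta,\gamma)$ of the spun of $M\cup D^3$. For the twist spun, $\Phi$ rotates the levels of a collar of $B$ through one full turn. Take $D$ to be a polar cap. Untwisting $D\times[0,1]$ through its upper end normalizes $\Phi$, and turns $\phi$ into a Dehn twist along a curve parallel to $\partial D$. Applying this single Dehn twist to $\alpha$ therefore gives a diagram of the twist spun.
\end{ex}

\end{document}
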